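# Unlimited spectral broadening of waves with opposite dispersions: An entropy inequality and exact runaway solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and a self-similar ansatz indicate that two incoherent waves with opposite dispersions broaden indefinitely, with a spectral width of order $\sqrt z$. We prove a lower bound on the broadening that requires no ansatz and holds for every dispersion ratio $\eta<0$, $\eta\ne-1$. It follows from a new inequality: the entropy production of the wave turbulence equations cannot be small, whatever the shape of the spectra. If the two spectra share a group velocity, then either a spectral density diverges at a finite distance or the broadening is unlimited. For algebraic initial tails the width is at least of order $\sqrt{z/\ln z}$ at most distances. In the remaining case $\eta=-1$, where no such process was predicted, we work directly with the coupled nonlinear Schrödinger equations. For every positive cross-phase coefficient we construct analytic solutions whose spectra escape to infinite frequency, with kinetic energies growing as $z^2$.

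## I. Introduction

The spectral width of a conservative system of random waves is usually limited by its energy. When all contributions to the Hamiltonian are positive, the kinetic energy can only increase at the expense of the nonlinear energy. This restriction disappears when the linear energy has contributions of both signs.

Xu *et al.* [1] examined this situation for the vector nonlinear Schrödinger (VNLS) equation with a negative ratio $\eta$ of dispersion coefficients. Their simulations display a catastrophic broadening, which is reproduced by the wave turbulence (WT) kinetic equations. Substituting a self-similar ansatz in these equations gives a width $\Omega\sim\sqrt z$. Neither the existence of the profile nor its attraction of other spectra is established there. For $\eta=-1$, their analysis predicts no unconstrained broadening.

Rigorous results on transfer to high frequencies are available for other models. For kinetic equations, see Soffer and Tran [2] and Staffilani and Tran [3], and in particular the entropy method of Ref. [4] for three-wave equations. For Hamiltonian equations, large finite growth was obtained in Ref. [5], and Chen recently constructed unbounded orbits of the cubic NLS equation on the two-dimensional torus [6]. Energy exchange between two NLS components with equal dispersions was studied in Ref. [7]. In these NLS problems the kinetic energy stays bounded. Closest to our second result are the progressive waves of Schwinte and Thomann [8], whose norms grow without bound in a lowest Landau level system with couplings of opposite signs.

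In this article we establish two results, which together address every $\eta<0$.

- For $\eta\neq-1$, we bound the distance over which *any* positive regular solution of the kinetic equations can remain in a given spectral band (Theorem 1). This gives the exponent $1/2$ of Ref. [1] as a lower bound, up to a logarithm, for all spectra with algebraic tails.
- For $\eta=-1$, we construct exact VNLS solutions with unbounded kinetic energies, without any statistical closure (Theorem 2). To our knowledge, these are the first such solutions of the periodic VNLS equation.

## II. VNLS model

We use the dimensionless equations of Ref. [1],

$$
i\partial_zu=-\partial_{tt}u+(|u|^2+\kappa|v|^2)u,\qquad
i\partial_zv=-\eta\,\partial_{tt}v+(|v|^2+\kappa|u|^2)v, \tag{1}
$$

with period $T_0$ in $t$. The powers $N_u,N_v$ are the averages of $|u|^2,|v|^2$ over a period, and $N=N_u+N_v$. The kinetic energies $E_u,E_v$ are the averages of $|\partial_tu|^2$ and $\eta|\partial_tv|^2$. For $\eta,\kappa>0$, both are bounded by the conserved Hamiltonian. From now on $\eta<0$ and $\mu=|\eta|$. The constants $c,C>0$ may change from line to line.

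## III. Wave turbulence approach

### A. Kinetic equations

In Secs. III and IV we assume $\eta\ne-1$ and $\kappa\ne0$. We label the modes by half their group velocities and write the averaged spectra as $f(a)=n_u(a)$ and $g(b)=n_v(b/\eta)$. Thus $\int f=N_u$ and $\int g=\mu N_v$. Phase matching sends a pair $(a,b)$ to

$$
a'=a-\frac{2(a-b)}{1+\eta},\qquad b'=b+\frac{2\eta(a-b)}{1+\eta}. \tag{2}
$$

This map is an involution that preserves $da\,db$ and $|a-b|$. Any two of $a,b,a',b'$ are linear coordinates on the plane. With $f'=f(a')$, $g'=g(b')$ and $c_0=\kappa^2/4\pi$, the reduced kinetic equations of Ref. [1] read

$$
\partial_zf=\frac{c_0}{\mu}\int\frac{Q\,db}{|a-b|},\qquad
\partial_zg=c_0\int\frac{Q\,da}{|a-b|},\qquad
Q=f'g'(f+g)-fg(f'+g'). \tag{3}
$$

We call a nonnegative solution *regular* if it is $C^1$ in $z$ and is bounded, Lipschitz and integrable in the velocity, uniformly on compact intervals of $z$.

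The map (2) changes the sign of $Q$. For compactly supported Lipschitz $\phi$ this gives

$$
\frac{d}{dz}\int\phi f=\frac{c_0}{\mu}\iint fg(f'+g')\,\frac{\phi(a')-\phi(a)}{|a-b|}\,da\,db. \tag{4}
$$

The same formula holds for $g$, with prefactor $c_0$ and the difference $\phi(b')-\phi(b)$.

Let $\rho$ equal $1$ on $[-R,R]$, vanish outside $[-2R,2R]$, and be linear in between. For $\phi=\rho$ the right-hand side of (4) is $O(1/R)$. Hence the powers are conserved and the spectral tails are uniformly integrable on compact intervals of $z$. Being Lipschitz, $f$ and $g$ also tend to zero uniformly at infinity.

### B. Preliminary qualitative considerations

The sign of $\eta$ enters through the identity

$$
|a'-b|=|b'-a|=r|a-b|,\qquad r=\Big|\frac{1-\eta}{1+\eta}\Big|. \tag{5}
$$

One has $r>1$ exactly when $\eta<0$. *A collision with a fixed partner then dilates the spectrum.*

At equilibrium $1/f+1/g=1/f'+1/g'$, so that $1/f(a')\le1/f(a)+1/g(b)$. Raising a level $y$ by the fixed amount $1/g(b)$ would therefore multiply the length of the set $\{1/f\le y\}$ by at least $r$. A finite power allows this length to grow only linearly in $y$. The next lemma makes this conflict quantitative.

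### C. Entropy production with $\eta<0$

The density of entropy production is $D/|a-b|$, up to a constant, where

$$
D=fgf'g'\Big(\frac1f+\frac1g-\frac1{f'}-\frac1{g'}\Big)^2 .
$$

Let $\mathcal C(R)$ be the set of pairs $(a,b)$ for which all four velocities lie in $[-R,R]$.

**Lemma 1.** *Let $f,g>0$ be integrable. Then*

$$
\iint D\,da\,db\ge c(\eta)\,N_uN_v. \tag{6}
$$

*If each of $f,g$ has at least a fraction $\theta>0$ of its integral in $[-K,K]$, then*

$$
\iint_{\mathcal C(C_0K)}\frac{D}{|a-b|}\,da\,db\ge c\,\frac{N_uN_v}{K}, \tag{7}
$$

*where $c$ and $C_0$ depend only on $\eta$ and $\theta$.*

*Proof.* Put $h=fg/(f+g)$, $h'=f'g'/(f'+g')$ and $\chi=(1-h'/h)_+$. With $\lambda=\min(1,r^{1/3}-1)$, define

$$
I=g\min(f,\lambda g)+f\min(g,\lambda f),\qquad J(L)=\iint_{[-L,L]^2}I .
$$

Then $\lambda fg\le I\le2fg$, and

$$
D=fg\,\frac{(f'+g')^2}{f'g'}\Big(1-\frac{h'}h\Big)^2\ge4fg\chi^2\ge2I\chi^2 .
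$$

Fix $b$ and let $m(x)=\min(x,\lambda g(b))$. This function is nondecreasing and satisfies $m(sx)\ge s\,m(x)$ for $0\le s\le1$. Since $h$ increases with $f$ and $m(f)\le\lambda g$, we have $m(h)\ge m(f)/(1+\lambda)$. Using $f'\ge h'\ge(1-\chi)h$, we obtain

$$
(1-\chi)\,m(f(a))\le(1+\lambda)\,m(f(a')).
$$

We integrate this inequality over $|a|\le L$, for $|b|\le L$. By (5), $|da'|=r|da|$ and $|a'|\le\ell L$, where $\ell=1+2r$. We then multiply by $g(b)$, integrate over $b$, and add the same estimate with the two waves exchanged. Since $(1+\lambda)/r\le r^{-2/3}$,

$$
\iint_{[-L,L]^2}(1-\chi)I\le r^{-2/3}J(\ell L). \tag{8}
$$

For $L=\infty$ this yields $\iint\chi I\ge(1-r^{-2/3})J(\infty)$. The Cauchy–Schwarz inequality gives $\iint\chi^2I\ge(1-r^{-2/3})^2J(\infty)$, which proves (6).

For (7), note that $J(K)\ge\lambda\theta^2\mu N_uN_v$, whereas $J\le2\mu N_uN_v$ always. Choose an integer $n$ with $r^{n/3}>2/(\lambda\theta^2)$. At least one of the scales $L=K,\ell K,\dots,\ell^{n-1}K$ must satisfy $J(\ell L)\le r^{1/3}J(L)$. At that scale, (8) and the Cauchy–Schwarz inequality give

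$$
\iint_{[-L,L]^2}D\ge2(1-r^{-1/3})^2J(L)\ge cN_uN_v .
$$

This square lies in $\mathcal C(\ell^nK)$, and $|a-b|\le2\ell^nK$ on it. This proves (7) with $C_0=\ell^n$. ∎

The lemma fails for $\eta>0$, where $D$ vanishes on the Rayleigh–Jeans spectra, which have finite power.

### D. Local $H$-theorem

The total entropy of a spectrum of finite power equals $-\infty$. We therefore use the cutoff $\rho$ of Sec. III A to define

$$
S_R=\int\rho(x)\Big[\mu\ln\frac{Rf(x)}N+\ln\frac{Rg(x)}N\Big]dx .
$$

The inequality $\ln y\le y$ shows that $S_R\le\mu R$.

**Lemma 2.** *A positive regular solution satisfies*

$$
\frac{dS_R}{dz}\ge\frac{c_0}2\iint_{\mathcal C(R)}\frac{D}{|a-b|}\,da\,db-C(\eta)\frac{\kappa^2N^2}R. \tag{9}
$$

*Proof.* Let $(x_1,\dots,x_4)=(1/f,1/g,-1/f',-1/g')$, and let $\rho_1,\dots,\rho_4$ be the values of $\rho$ at $a,b,a',b'$. Then $Q=fgf'g'\sum x_i$. The integral defining $dS_R/dz$ converges absolutely, and symmetrizing it with (2) gives

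$$
\frac{dS_R}{dz}=\frac{c_0}2\iint fgf'g'\Big(\sum x_i\Big)\Big(\sum\rho_ix_i\Big)\frac{da\,db}{|a-b|}.
$$

Write $\rho_i=\rho_{\min}+d_i$ with $0\le d_i\le d=\rho_{\max}-\rho_{\min}$. In $\sum_{i,j}d_ix_ix_j$, the only negative terms couple a primed and an unprimed quantity. Therefore

$$
fgf'g'\Big(\sum x_i\Big)\Big(\sum\rho_ix_i\Big)\ge\rho_{\min}D-2d\,(f+g)(f'+g').
$$

Now $d\le C|a-b|/R$, which cancels the singular kernel. Moreover $\iint(f+g)(f'+g')\le CN^2$, because any two of the four velocities are linear coordinates. ∎

The error in (9) involves only the power. No bound on the spectral densities is needed.

### E. Existence and positivity of the spectra

**Proposition 1.** *Nonnegative, Lipschitz, integrable data $f_0,g_0$ generate a unique regular solution on a maximal interval $[0,Z_*)$. If $Z_*<\infty$, then $\|f\|_\infty+\|g\|_\infty$ is unbounded as $z\to Z_*$. If $f_0(x)g_0(x)>0$ for some $x$, then $f,g>0$ everywhere for $0<z<Z_*$.*

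*Proof.* Up to a positive factor, both equations (3) have the form

$$
\partial_zF(x)=\int\big[G_1G_2(F_3-F)+FF_3(G_2-G_1)\big]\frac{ds}{|s|}. \tag{10}
$$

Here $(F,G)=(f,g)$ or $(g,f)$, and $G_1=G(x+s)$, $G_2=G(x+k_2s)$, $F_3=F(x+k_3s)$, with $|k_2|=r$ and $k_3\ne0$. We also consider (10) restricted to $|s|>\epsilon$.

*A priori bound.* Let $M$ be $1$ plus the sum of the $L^1$ and $L^\infty$ norms of $f,g$. Let $\Lambda$ be $M$ plus their Lipschitz constants. We use

$$
\int_{|s|\le1}\min(\Lambda|s|,M)\frac{ds}{|s|}\le2M\ln(e\Lambda).
$$

For $|s|>1$, each monomial in (10) has at least two shifted factors, either of which is integrable in $s$. It follows that $|\partial_zF|\le CM^3\ln(e\Lambda)$.

Now apply a difference quotient $\nabla$ in $x$ to (10). Four terms arise.

1. The term containing $(\nabla F)_3-\nabla F$ has a nonnegative coefficient. It cannot increase $|\nabla F|$ at a point where this quantity is maximal.
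2. The two terms containing $\nabla(G_1G_2)$ and $\nabla(FF_3)$ are bounded by $CM^2\Lambda\ln(e\Lambda)$, by the preceding estimates.
3. The last term is $F\int F_3[(\nabla G)_2-(\nabla G)_1]\,ds/|s|$. The region $|s|>1$ obeys the same bound, and so does the error made by replacing $F_3$ by $F$ for $|s|\le1$. In what remains we rescale $s$ by $k_2$ in the first summand. The two summands cancel except on a set of measure at most $4\ln r$ for $ds/|s|$. The result is at most $CM^2\Lambda$.

The maximum of $|\nabla F|$ is attained, since $F$ vanishes at infinity. Thus, uniformly in $\epsilon\ge0$,

$$
\Lambda(z)\le\Lambda(0)+C\int_0^zM^2\Lambda\ln(e\Lambda)\,dz'. \tag{11}
$$

*Existence.* For $\epsilon>0$ the system is an ordinary differential equation in the Banach space of bounded, Lipschitz, integrable functions. It conserves the powers. It preserves nonnegativity, because every negative monomial contains $F(x)$. By (11), the solutions exist and are uniformly Lipschitz on an interval independent of $\epsilon$. The Arzelà–Ascoli theorem gives a locally uniform limit as $\epsilon\to0$. This limit solves (10): the integrands are uniformly bounded, and the region $|s|>S$ contributes $O(1/S)$.

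The same four-term estimate, applied to the difference of two solutions, gives uniqueness. If $M$ stays bounded, (11) bounds $\Lambda$ and the solution can be continued.

*Positivity.* If $F(x,z)=0$ at some $z>0$, then $\partial_zF\le0$ there, and (10) forces $G_1G_2F_3\equiv0$. Hence, in a collision with $a\ne b$, positivity of three of the four values implies positivity of the fourth.

The four velocities can be written $a,a'=V\pm s$ and $b,b'=V\pm\mu s$. Suppose $\mu<1$; otherwise exchange the waves. Let $y$ be a finite endpoint of a maximal open interval on which $f,g>0$. Taking $a=y$ and the other three points inside gives $f(y)>0$, so that $f>0$ near $y$. Taking next $b=y$ and $s$ small gives $g(y)>0$, a contradiction. Therefore, at any $z>0$, the condition $fg\not\equiv0$ implies $f,g>0$ everywhere.

This condition is open in $z$ and holds initially. Suppose it first fails at $z_1<Z_*$. By (9), $S_R$ stays bounded below as $z\uparrow z_1$. Fatou's lemma then shows that $f$ and $g$ are positive almost everywhere on $[-R,R]$ at $z_1$, again a contradiction. ∎

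## IV. Unconstrained spectral broadening

### A. Escape from a spectral band

Let $\mathcal Z(K,Z)$ be the set of distances $z\in[0,Z]$ at which each wave has at least a fraction $\theta$ of its power in the velocity band $[-K,K]$. The initial spectra enter only through

$$
\sigma(R)=1+\frac1R\int_{-2R}^{2R}\Big[\ln_+\frac N{Rf_0}+\ln_+\frac N{Rg_0}\Big]dx .
$$

**Theorem 1.** *Let $\eta<0$, $\eta\ne-1$, $\kappa\ne0$ and $0<\theta<1$. Every regular solution with $f_0,g_0>0$ satisfies, for all $K,R>0$ and $0<Z<Z_*$,*

$$
\frac{|\mathcal Z(K,Z)|}Z\le C\,\frac KR\Big[1+\frac{R^2\sigma(R)}{\kappa^2N^2Z}\Big], \tag{12}
$$

*where $C$ depends only on $\eta$, $\theta$ and $N_u/N_v$.*

*Proof.* If $R<C_0K$, the claim holds with $C\ge C_0$. Otherwise Lemmas 1 and 2 give

$$
\frac{dS_R}{dz}\ge c\,\frac{\kappa^2N^2}K\,\mathbf 1_{\mathcal Z}(z)-C\,\frac{\kappa^2N^2}R .
$$

We integrate over $[0,Z]$ and use $S_R(Z)\le\mu R$ and $S_R(0)\ge-CR\sigma(R)$. ∎

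### B. Square-root law

The kinetic energies are $E_u=\int a^2f$ and $E_v=-\mu^{-2}\int b^2g$. We define the width $\Omega$ by $N\Omega^2=E_u-\mu^2E_v$.

**Corollary.** *Assume that $f_0g_0\not\equiv0$ and $\Omega(0)<\infty$. Then either a spectral density becomes unbounded at a finite distance, or the solution is global and the following statements hold.*

*(a) For all $K$ and $\theta$, $|\mathcal Z(K,Z)|/Z\to0$. The averages of $E_u$ and $|E_v|$ over $[0,Z]$ tend to infinity.*

*(b) If $f_0,g_0\ge c(1+|x|)^{-p}$ for some $p$, put $R(Z)=\sqrt{Z/\ln Z}$. If $f_0,g_0\ge c\exp(-C|x|^\gamma)$ for some $\gamma>0$, put $R(Z)=Z^{1/(2+\gamma)}$. In either case, for large $Z$ and any $\epsilon>0$, one has $\Omega\ge c\,\epsilon R(Z)$ on all but a fraction $\epsilon$ of $[0,Z]$, and*

$$
\frac1Z\int_0^ZE_u\,dz\ge cR(Z)^2,\qquad\frac1Z\int_0^Z|E_v|\,dz\ge cR(Z)^2 .
$$

*(c) If the spectra remain flat, in the sense that $\|f\|_\infty+\|g\|_\infty\le B_0N/\Omega$, then*

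$$
\Omega(z)^2\le\Omega(0)^2+CB_0\kappa^2N^2z .
$$

*Proof.* We use (4) with $\phi=\min(x^2,L^2)$, which is a constant plus a compactly supported function. The difference quotients in (4) are bounded by $C(\sqrt{\phi(a)}+\sqrt{\phi(b)})$. By the Cauchy–Schwarz and Gronwall inequalities, the truncated moments are bounded uniformly in $L$, so $\Omega$ stays finite. Letting $L\to\infty$ gives

$$
|\partial_z\Omega|\le C\kappa^2N(\|f\|_\infty+\|g\|_\infty).
$$

This proves (c). The same limit shows that $E_u+E_v$ is conserved, since $\mu(a'^2-a^2)=b'^2-b^2$. Consequently $E_u$ and $|E_v|$ both equal $N\Omega^2/(1+\mu^2)$ up to additive constants.

For $\theta=1/2$ we have $\Omega\ge cK$ outside $\mathcal Z(K,Z)$. To prove (a), restart the solution at any $z>0$. It is then positive by Proposition 1, so $\sigma(R)$ is finite. In (12), let $Z\to\infty$ and then $R\to\infty$.

In the two cases of (b), $\sigma(R)\le C\ln R$ and $\sigma(R)\le CR^\gamma$ for large $R$. The bracket in (12) is therefore bounded for $R=R(Z)$, and we take $K=c\,\epsilon R(Z)$. ∎

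For flat spectra with algebraic tails, (b) and (c) determine the exponent $1/2$ from both sides.

The assumption of a common group velocity cannot simply be dropped. Let $f$ and $g$ be supported in small neighborhoods of two different velocities. By (2), no collision has three of its four velocities in the respective supports. Hence $Q\equiv0$ and the spectra are stationary. Within the kinetic theory, broadening is thus not unconditional.

### C. Finite spectral resolution

The alternative in the Corollary disappears at any finite resolution. Let $\Pi$ denote averaging over the cells $[j\Delta,(j+1)\Delta)$. We apply $\Pi$ to the right-hand sides of (3) and take step functions as data.

**Proposition 2.** *For positive integrable data these equations have a unique global positive solution. It satisfies (12) for all $Z>0$ and $R\in\Delta\mathbb N$, with $C$ independent of $\Delta$.*

*Proof.* The bracket $Q$ vanishes outside the set $\Gamma$ of collisions that meet at least two cells. For fixed $s=a-b$ with $|s|\le\Delta$, the values of $a$ in one cell that give a collision in $\Gamma$ have measure at most $C|s|$. The integral of $1/|a-b|$ over this part of $\Gamma$ is thus at most $C\Delta$ per cell.

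The right-hand sides are therefore bounded cubic maps on $\ell^1$. They conserve the powers, and their negative terms contain the unknown as a factor. This gives global existence and positivity.

Lemma 1 applies unchanged. In Lemma 2, $\rho$ is replaced by $\Pi\rho$, so that $d=0$ outside $\Gamma$ and $d\le C(|a-b|+\Delta)/R$ on $\Gamma$. The additional error is at most $C\kappa^2(\Delta^2/R)\sum_j(f_j+g_j)^2\le C\kappa^2N^2/R$, where $f_j,g_j$ are the cell values. The proof of Theorem 1 then applies. ∎

## V. Runaway from an initial coherent state

We now take $\eta=-1$ and return to Eq. (1). Every pair of $u$ and $v$ modes with opposite frequencies is then resonant with every other such pair. The pairs interact through one collective phase correlation, as in the S-theory of parametric waves [9]. The kinetic equations neglect such correlations, whose importance in coupled NLS systems has been shown in Refs. [10,11].

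**Theorem 2.** *Let $\eta=-1$ and $\kappa>0$. For every period $T_0$, Eq. (1) has global solutions, analytic in $t$, of the form*

$$
u=e^{-i\gamma_uz}\sum_{k\in\mathbb Z}A(z-kZ_0)\,e^{ik\omega_0t-ik^2\omega_0^2z},\qquad
v=e^{-i\gamma_vz}\sum_{k\in\mathbb Z}B(z-kZ_0)\,e^{-ik\omega_0t+ik^2\omega_0^2z}, \tag{13}
$$

*where $\omega_0,Z_0>0$, $\gamma_u,\gamma_v$ are real, and $A,B$ are nonzero and decay exponentially. The power in any bounded band tends to zero, and*

$$
E_u=N_u(\omega_0z/Z_0)^2+O(z),\qquad E_v=-N_v(\omega_0z/Z_0)^2+O(z). \tag{14}
$$

*The total power can be chosen arbitrarily close to any positive value. Alternatively, the data can be chosen arbitrarily small in any Sobolev norm.*

The proof occupies the rest of this section. We first leave the period free. A dot denotes a derivative.

### A. Reduction to a single pulse

We require $\omega_0^2Z_0\in2\pi\mathbb N$ and write $A_k=A(z-kZ_0)$, $B_k=B(z-kZ_0)$. Substituting (13) in (1) produces the phases $e^{\pm2i\omega_0^2lnz}$ with $l,n\in\mathbb Z$. They are $Z_0$-periodic, so the equation for each mode is a translate of that for $k=0$.

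We separate the terms with $ln=0$ and set $\gamma_u=2N_u+\kappa N_v+\varpi$ and $\gamma_v=2N_v+\kappa N_u+\varpi$. This gives

$$
\begin{aligned}
i\dot A&=-(\varpi+|A|^2+\kappa|B|^2)A+\kappa P\bar B+\mathcal R_A,\\
i\dot B&=-(\varpi+|B|^2+\kappa|A|^2)B+\kappa P\bar A+\mathcal R_B,
\end{aligned} \tag{15}
$$

where $P=\sum_kA_kB_k$ and

$$
\mathcal R_A=\sum_{ln\ne0}e^{2i\omega_0^2lnz}\big(A_lA_n\bar A_{l+n}+\kappa A_lB_{l+n}\bar B_n\big).
$$

The sum $\mathcal R_B$ is obtained by exchanging $A$ and $B$ and conjugating the exponential.

Conversely, consider an exponentially decaying solution of (15) with real $\varpi$. The two sums in (13) solve (1) with additional real potentials depending only on $z$. Their powers $\sum|A_k|^2$ and $\sum|B_k|^2$ are therefore constant, and (13) solves (1).

The system (15) is compatible with the symmetry $A(-z)=\overline{A(z)}$, $B(-z)=\overline{B(z)}$, which we impose. Put $w=\big(\frac{A+B}2,\frac{A-B}{2i}\big)\in\mathbb C^2$ and $j=2\operatorname{Im}(w_1\bar w_2)$. Then $P=\sum_k(w_1^2+w_2^2)(z-kZ_0)$, and

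$$
i\dot w=-\big(\varpi+(1+\kappa)|w|^2\big)w+\kappa P\bar w-i(1-\kappa)\,j\,(w_2,-w_1)+\mathcal R .
$$

We look for a pulse that is long compared with $Z_0$. For small $\delta>0$, set

$$
w=\frac{\delta X(\zeta)+i\delta^2Y(\zeta)}{\sqrt{1+\kappa}},\qquad\zeta=\delta z,\qquad\tau=\delta Z_0=\frac{8\kappa\delta^2}{1+\kappa},
$$

with $X,Y\in\mathbb R^2$. The symmetry says that $X_1,Y_2$ are even and $X_2,Y_1$ are odd.

Let $\mathcal SF=\tau\sum_kF(\zeta-k\tau)$. This function is $\tau$-periodic with mean $\int F$. We have $\kappa P=p+i\delta q$, where

$$
p=\tfrac18\mathcal S(|X|^2-\delta^2|Y|^2),\qquad q=\tfrac14\mathcal S(X\cdot Y).
$$

Write $p=p_0+\tilde p$, where $p_0$ is the mean. The mean of $q$ vanishes by parity. We define the free constant by $\varpi=p_0-\delta^2$. Since $j=O(\delta^3)$, the equations become

$$
\begin{aligned}
\dot X&=-\Big(\tfrac14\int|X|^2\Big)Y-\tilde p\,Y+qX+O(\delta^2)+\mathcal E_X,\\
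\dot Y&=(|X|^2-1)X-\delta^{-2}\tilde p\,X-qY+O(\delta^2)+\mathcal E_Y .
\end{aligned} \tag{16}
$$

Here $\mathcal E$ is the rescaled sum $\mathcal R$. The $O(\delta^2)$ terms are polynomials in $X$, $Y$ and $\int|Y|^2$, each containing a factor $X$ or $Y$.

### B. The limiting pulse

We use the weighted norm

$$
\|F\|=\sup|F|/\varrho,\qquad\varrho(\zeta)=e^{-|\zeta|/2}(1+|\zeta|)^{-2}.
$$

Let $\mathcal X$ be the space of continuous $V=(X,Y)$ of finite norm with the above parities. Keeping only the first term in each line of (16) gives $\dot V=\mathbb AV+\mathcal N(V)$, where

$$
\mathbb AV=(-Y,-X),\qquad\mathcal N(V)=\Big(\big(1-\tfrac14\textstyle\int|X|^2\big)Y,\ |X|^2X\Big).
$$

The function $\psi=\sqrt2\operatorname{sech}\zeta$ satisfies $\ddot\psi=\psi-\psi^3$ and $\int\psi^2=4$. Hence the limiting system has the solution $V_*$ given by $X_*=(\psi,0)$, $Y_*=(-\dot\psi,0)$.

The operator $\mathcal G=(\partial_\zeta-\mathbb A)^{-1}$ has a kernel bounded by $Ce^{-|\zeta|}$. It is therefore bounded for our norm, and

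$$
\|\mathcal G\dot F\|=\|F+\mathbb A\mathcal GF\|\le C\|F\|. \tag{17}
$$

Let $\mathcal N_*$ be the differential of $\mathcal N$ at $V_*$.

**Lemma 3.** *The operator $1-\mathcal G\mathcal N_*$ is invertible on $\mathcal X$.*

*Proof.* The operator $\mathcal G\mathcal N_*$ maps the unit ball to functions that are bounded, together with their derivatives, by $C(1+|\zeta|)e^{-|\zeta|}$. It is thus compact, and it suffices to show that $1-\mathcal G\mathcal N_*$ has a trivial kernel.

Let $\xi$ be the $X$ part of an element of this kernel, and put $m=\int\psi\xi_1$. Eliminating the $Y$ part gives

$$
-\ddot\xi_1+\xi_1-3\psi^2\xi_1=-\tfrac m2\ddot\psi,\qquad-\ddot\xi_2+\xi_2-\psi^2\xi_2=0 .
$$

By constancy of the Wronskian, the decaying homogeneous solutions are the multiples of $\dot\psi$ and of $\psi$, respectively. Both are excluded by parity. Hence $\xi_2=0$, and $\xi_1$ equals the particular solution $\frac m4\zeta\dot\psi$. But then $m=\frac m4\int\zeta\psi\dot\psi=-\frac m2$. Thus $m=0$ and $\xi=0$, and the $Y$ part vanishes as well. ∎

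### C. Persistence in the full equation

Let $\mathcal T=(1-\mathcal G\mathcal N_*)^{-1}\mathcal G$. Then $U=\mathcal TF$ solves $\dot U=(\mathbb A+\mathcal N_*)U+F$, with $\|U\|\le C\|\mathcal GF\|$. Equation (16) is equivalent to

$$
V=\Phi(V):=V_*+\mathcal T\big(F_0(V)+\mathcal E(V)\big).
$$

Here $F_0$ consists of $\mathcal N(V)-\mathcal N(V_*)-\mathcal N_*(V-V_*)$, the terms in $\tilde p$ and $q$, and the $O(\delta^2)$ terms.

Define $[F]=\sup_{|s|\le\tau}\|F(\cdot+s)-F\|$. We have $[F]\le C\tau\|\dot F\|$ and $[F]\le C\|F\|$. Comparing $\mathcal SF$ with its average over a period also gives $|\mathcal SF-\int F|\le C[F]$.

Consider the set $\mathcal K$ of locally Lipschitz $V\in\mathcal X$ such that

$$
\|V-V_*\|\le\epsilon,\qquad[X]\le C_1\tau,\qquad[Y]\le\delta,\qquad\|\dot V\|\le C_2 .
$$

It is convex, and compact for locally uniform convergence. We choose $C_1,\epsilon,\delta,C_2,\omega_0$ in this order so that $\Phi(\mathcal K)\subset\mathcal K$. Below, $C$ depends only on $\kappa$, $C'$ may also depend on $C_1$, and $C_\delta$ may also depend on $\delta$.

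*Resonant terms.* For $V\in\mathcal K$,

$$
|\tilde p|\le C([X]+\delta^2)\le C'\delta^2,\qquad|q|\le C([X]+[Y])\le C'\delta .
$$

Hence all terms of $F_0$ have norm at most $C\epsilon^2+C'\delta$, except for the term $\delta^{-2}\tilde pX$ in the $Y$ equation, whose norm is at most $C'$.

This exceptional term is small after integration. The function $\delta^{-2}\tilde p$ has a periodic primitive $\vartheta$ with $|\vartheta|\le C'\tau$. Let $X^\tau$ be the average of $X$ over $[\zeta,\zeta+\tau]$. Then $\|X-X^\tau\|\le C_1\tau$ and $\|\partial_\zeta X^\tau\|\le C_1$, and

$$
\delta^{-2}\tilde pX=\partial_\zeta(\vartheta X^\tau)-\vartheta\,\partial_\zeta X^\tau+\delta^{-2}\tilde p\,(X-X^\tau).
$$

By (17), its image under $\mathcal G$ has norm at most $C'\tau$. Therefore $U_0=\mathcal TF_0$ satisfies $\|U_0\|\le C\epsilon^2+C'\delta$.

The differential equation for $U_0$ bounds the derivative of its $X$ part by $C\epsilon^2+C'\delta$, and that of its $Y$ part by $C'$. We take $C_1$ large in terms of $V_*$ alone, then $\epsilon$ small, then $\delta$ small. The function $V_*+U_0$ then satisfies the first three conditions defining $\mathcal K$ with the bounds halved.

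*Nonresonant terms.* We have

$$
\sum_{l,n}\varrho(\zeta-l\tau)\,\varrho(\zeta-n\tau)\,\varrho(\zeta-(l+n)\tau)\le C_\delta\,\varrho(\zeta). \tag{18}
$$

Indeed, $\zeta$ is the sum of the first two arguments minus the third, so the exponential factors are bounded by $e^{-|\zeta|/2}$. One argument has modulus at least $|\zeta|/3$, which supplies the factor $(1+|\zeta|)^{-2}$. The other two algebraic factors are summable over $l,n$.

It follows that $\|\mathcal E\|\le C_\delta$. Thus $\|\partial_\zeta\Phi(V)\|$ is bounded independently of $C_2$ and $\omega_0$, and we fix $C_2$ above this bound and above $\|\dot V_*\|$.

Each term of $\mathcal E$ carries a phase $e^{\pm2i\omega_0^2ln\zeta/\delta}$ with $|ln|\ge1$. One integration by parts, using (17) and (18), gives

$$
\|\mathcal T\mathcal E\|\le C\|\mathcal G\mathcal E\|\le C_\delta(1+C_2)/\omega_0^2 .
$$

For all large $\omega_0$ with $\omega_0^2Z_0\in2\pi\mathbb N$, we conclude that $\Phi(\mathcal K)\subset\mathcal K$. The set $\mathcal K$ contains $V_*$, so it is not empty.

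*Fixed point.* Let $V_n\to V$ locally uniformly in $\mathcal K$. By dominated convergence, every limit point $U$ of $\Phi(V_n)-V_*$ satisfies $U=\mathcal G(\mathcal N_*U+F_0(V)+\mathcal E(V))$. By Lemma 3, $U=\Phi(V)-V_*$. Thus $\Phi$ is continuous, and the Schauder–Tychonoff theorem provides a fixed point.

### D. Growth of the energies

The fixed point gives profiles $A,B$ close to $\delta(1+\kappa)^{-1/2}\psi(\delta z)$ and bounded by $Ce^{-\delta|z|/2}$. The series (13) are therefore classical solutions, analytic in $t$, and the power in a bounded band tends to zero. Writing $kZ_0=z-(z-kZ_0)$ in $E_u=\sum k^2\omega_0^2|A_k|^2$, and similarly in $E_v$, gives (14).

It remains to adjust the period. For fixed $\delta$, the power $N$ is bounded above and below uniformly in $\omega_0$. Equation (1) is invariant under $(u,v)\mapsto\nu\,(u,v)(\nu t,\nu^2z)$, which multiplies $N$ by $\nu^2$. The choice $\nu=2\pi n/(T_0\omega_0)$ with $n\in\mathbb N$ gives the period $T_0$.

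As $\omega_0\to\infty$, these values of $\nu$ approximate any positive number, so any power can be approximated. For $n=1$ we have $\nu\to0$, and every Sobolev norm of the data tends to zero. This completes the proof of Theorem 2. ∎

## VI. Discussion and conclusion

We have traced the catastrophic broadening of incoherent waves to the dilation (5) of the resonances. It prevents the entropy production from becoming small and forces the spectra out of every band. The resulting bound (12) applies to arbitrary positive spectra and to every $\eta<0$ other than $-1$. At $\eta=-1$, phase correlations support an exact runaway, whose energy grows as $z^2$, compared with $z$ in the self-similar regime.

The solutions (13) realize the diametric drive of positive and negative masses [12,13] exactly and for all $z$. Each one is a packet of fixed width that moves through frequency space, so its second moment grows by translation. An equal mixture of such a solution and its mirror image $t\to-t$ has a mean spectrum whose variance also grows as $z^2$.

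Several questions remain open. Theorem 1 concerns the kinetic equations, which we have not derived from Eq. (1). We have excluded a divergence of the spectral densities only at finite resolution. Our lower bound loses a logarithm for algebraic tails, and for Gaussian tails it gives only the exponent $1/4$. The existence of the self-similar profile of Ref. [1] is still unproved, as is the existence of VNLS solutions with unbounded energy for $\eta\ne-1$.
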